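\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\ring}{\mathfrak o}
\newcommand{\fs}{\mathfrak s}
\newcommand{\p}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}

\begin{document}

\title[Isolating a quadratic form from its subforms]{How many variables are needed to isolate a quadratic form from its subforms?}
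\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a positive definite integral quadratic form in $n$ variables over a totally real number field. An isolation of $f$ is a positive definite form which represents every proper subform of $f$ and does not represent $f$. Chan and Oh proved that an integral isolation exists when $f$ is indecomposable, with no bound on its rank. We show that for every $f$, decomposable or not, all but finitely many multiples $af$ have an integral isolation. For almost all $a$ we find its least rank: it is $n+2$ or $n+3$, according to a condition on spinor norms. This follows from a classification of the quadratic spaces which carry an isolation of $f$. We also show that an indecomposable $f$ itself has an integral isolation whose rank is bounded in terms of $n$ and the field.
\end{abstract}

\maketitle

\section{Introduction}

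Let $f$ be a positive definite integral quadratic form in $n$ variables. A positive definite form is an {\em isolation} of $f$ if it represents every proper subform of $f$ without representing $f$. One calls $f$ {\em recoverable} if it has no integral isolation. Otherwise $\Iso(f)$ denotes the least rank of an integral isolation. This paper is concerned with the following question.
\begin{quote}
$(*)$ \quad Which forms have an isolation, and how small can its rank be?
\end{quote}

Recoverable forms exist. The first example, $x^2+y^2+2z^2$, is due to Elkies, Kane and Kominers \cite{ekk}, and Kim, Lee and Oh \cite{klo} found infinitely many binary ones. The latter also noticed that scaling matters: $x^2+4y^2$ is recoverable and $2x^2+8y^2$ is not. The main general result is the theorem of Chan and Oh \cite[Theorem 4.5]{co} that an indecomposable form over a totally real number field is never recoverable. Its proof goes through an extension of the finiteness theorem of \cite{kko} and gives no bound for $\Iso(f)$.

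The rank has been studied in special cases over $\z$. For the sum $I_n$ of $n$ squares, Oh \cite{oh} proved that $\Iso(I_2)=5$, $\Iso(I_3)=6$ and $\Iso(I_n)\gg n^{3/2-\epsilon}$. Ju, Kim, Kim, Kim and Oh \cite{j} proved that $\Iso(f)\geq n+2$ for $n\le 2$, and restricted the discriminant of a quaternary isolation of a binary form. They list candidates for such isolations, and remark that none has been proved to be one.

We remove the hypothesis of indecomposability and answer both parts of $(*)$ up to scaling, over any totally real number field. For every $f$ we determine exactly which quadratic spaces carry a not necessarily integral isolation of $f$ (Theorem \ref{main}). It follows that there is an explicit number $\rho(f)\in\{n+2,n+3\}$ such that
\[
\Iso(af)\geq \rho(f) \ \text{ for all positive integers } a,
\]
with equality for a set of $a$ of density $1$ (Corollary \ref{rank}). We have $\rho(f)=n+2$ if $n\le 2$, so almost every multiple of any binary form has an integral quaternary isolation. We have $\rho(f)=n+3$ if $n\geq3$ and the genus of $f$ is a single proper spinor genus. Moreover, every similarity class contains only finitely many classes of recoverable forms (Theorem \ref{cofinite}). For indecomposable forms we strengthen the theorem of Chan and Oh without any scaling: $\Iso(f)$ is bounded by a constant depending only on $n$ and the field (Theorem \ref{uniform}). We do not compute this constant, and we do not decide which of the small multiples of a decomposable form are recoverable.

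The construction behind Theorem \ref{main} has two stages. We first find a genus in which each proper subform of $f$ is represented by some class that does not represent $f$. We then merge these finitely many classes into one form of the same rank, by repeatedly taking the sum of two Kneser neighbors. Section 2 fixes the notation, Section 3 treats neighbors, and Section 4 contains the main theorem. Section 5, on indecomposable forms, is independent of Sections 3 and 4. The finiteness theorems of \cite{co, kko} are not used.

\section{Preliminaries}

We use the language of lattices as in \cite{om}. Throughout, $F$ is a totally real number field, $\ring$ is its ring of integers, and $F_+^\times$ is its group of totally positive elements. The trace and norm to $\mathbb Q$ are $\Tr$ and $\Nr$. A prime is a finite prime, and $\pi$ is a uniformizer at the prime under discussion. Quadratic spaces over $F$ are positive definite at every real place, with bilinear form $B$ and $Q(x)=B(x,x)$. A lattice $M$ is integral if its scale $\fs(M)$ lies in $\ring$. {\em Lattices are integral only when we say so.} Scaling the form by $a$ gives $M^a$, while $bM=\{bx: x\in M\}$.

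An isolation of $L$ is a lattice which represents all proper sublattices of $L$ and does not represent $L$. For integral $L$, let $\Iso(L)$ be the least rank of an integral isolation, with $\Iso(L)=\infty$ if $L$ is recoverable. A sublattice $K\subseteq L$ has {\em prime index} $\p$ if $L/K\cong\ring/\p$. Every proper sublattice lies in one of prime index, so only these need to be represented.

A prime $\p$ is {\em good} for $M$ if it is nondyadic and $M_\p$ is unimodular. Let $\tau_v$ be the symmetry in $v$, and let $\theta$ be the spinor norm, so that $\theta(\tau_v)=Q(v)$. We shall use the following facts \cite[\S\S 91, 92, 101]{om}.
\begin{enumerate}
\item[(P1)] Every local lattice has a symmetry. At a nondyadic prime its orthogonal group is generated by symmetries, and unimodular lattices on the same space are isometric. If $\p$ is good for $M$, the spinor norms of $O(M_\p)$ are units modulo squares, and in rank $\geq 2$ every unit is the spinor norm of a rotation of $M_\p$.
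\item[(P2)] If $\dim V\geq3$, then $\theta(O^+(V_\p))=F_\p^\times$ and $\theta(O^+(V))=F_+^\times$.
\end{enumerate}

Let $M$ be a lattice on $V$. Write $G(V)$ for the group of families $g=(g_\p)$, with $g_\p\in O(V_\p)$ {\em all of the same determinant}, such that $g_\p M_\p=M_\p$ for almost all $\p$. Its subgroup of rotations is $G^+(V)$, and $\gen(M)=G^+(V)M$. We regard $\theta(g)$ as an element, defined modulo squares, of the group $\I$ of finite ideles of $F$. The proper spinor genus of $M$ consists of the lattices $\sigma gM$ with $\sigma\in O^+(V)$, $g\in G^+(V)$ and $\theta(g)=1$. By (P2), if $\dim V\geq3$ and $g\in G^+(V)$, the proper spinor genus of $gM$ depends only on $\theta(g)F_+^\times$.

For a finite Galois extension $H/F$, let $H^{\ab}$ be its largest abelian subextension. The Artin map $t\mapsto(t,H^{\ab}/F)$ on $\I$ is trivial on $F_+^\times$. A {\em CM extension} is a totally imaginary quadratic extension $E/F$. Its Artin map is a surjective character $\chi_E:\I\to\{\pm1\}$, whose kernel is generated by $F_+^\times$ and the norms of finite ideles of $E$. A binary space $T$ of determinant $d$ gives the CM extension $E_T=F(\sqrt{-d})$, and $T$ is isometric to $E_T$ with the form $cN_{E_T/F}$ for some $c\in F_+^\times$. Both globally and locally, the rotations of $T$ are the multiplications by elements $\alpha/\bar\alpha$, and such a rotation has spinor norm $\alpha\bar\alpha$.

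Finally, we call a set of primes $\fl$ {\em large} if $\sum 1/\Nr(\fl)$ diverges.

\section{Neighbors}

Let $\fl$ be good for $M$. A lattice $M'$ is an {\em $\fl$-neighbor} of $M$ if it agrees with $M$ at all other primes and
\begin{equation}\label{nb}
M_\fl=(\ring_\fl e+\ring_\fl f)\perp U,\qquad M'_\fl=(\ring_\fl \pi^{-1}e+\ring_\fl\pi f)\perp U,
\end{equation}
where $Q(e)=Q(f)=0$ and $B(e,f)=1$. Any primitive isotropic $e\in M_\fl$ gives a neighbor, with
\begin{equation}\label{nb2}
M'_\fl=\{y\in M_\fl: B(y,e)\in\fl\}+\ring_\fl\pi^{-1}e.
\end{equation}
By Hensel's lemma, a primitive $v\in M_\fl$ with $Q(v)\in\fl$ is congruent modulo $\fl$ to such an $e$. If $\ord_\fl Q(v)=1$, then $v$ lies in a hyperbolic plane splitting $M_\fl$, and $v=e+\pi f$ for suitable $e,f,\pi$. In that case $\tau_v(e)=-\pi f$ and $\tau_v(f)=-\pi^{-1}e$, so $\tau_vM_\fl$ is the lattice $M_\fl'$ of \eqref{nb}.

\subsection{Neighbors in a prescribed class}

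Over $\z$, Benham and Hsia \cite{bh} found neighbors in a prescribed spinor genus, and Hsia and J\"ochner \cite{hj} found them in a prescribed class. Chenevier \cite{ch} has since proved an equidistribution theorem. We need a version over $F$ with some control of the prime, and we give a direct proof. The first lemma is a variant of \cite[Lemma 1.6]{hkk}.

\begin{lem}\label{vector}
Let $M$ be a lattice on $V$, where $\dim V\geq2$, and let $H/F$ be a finite Galois extension. Let $S$ be a finite set of primes outside which all primes are good for $M$ and unramified in $H$. Let $v_\p\in V_\p$, for $\p\in S$, be anisotropic, and fix a degree of approximation. Then for each $\fl$ in some large set of primes outside $S$ there is $v\in V$ such that
\begin{enumerate}
\item $v$ approximates $v_\p$ for $\p\in S$, and $v\in M_\qq$ for $\qq\notin S$;
\item $\ord_\fl Q(v)=1$, and $Q(v)$ is a unit outside $S\cup\{\fl\}$.
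\end{enumerate}
If $\dim V\geq3$ and the idele $(Q(v_\p))_{\p\in S}$ has trivial Artin symbol in $H^{\ab}$, the primes $\fl$ can be taken to split completely in $H$.
\end{lem}

\begin{proof}
Choose $x\in V$ very close to each $v_\p$ and lying in $M_\qq$ for all $\qq\notin S$. Choose $y\in V$, independent of $x$, which is a vector of $M_\qq$ with $Q(y)$ a unit at each $\qq\notin S$ dividing $Q(x)$. Let $E$ be the CM extension attached to the plane $Fx+Fy$. We write this plane as $Ex$, with $Q(\alpha x)=\alpha\bar\alpha Q(x)$.

If $\dim V\geq3$ we can also arrange that $E\not\subseteq H$. To do so, take a prime $\qq_0\notin S$ at which $Q(x)$ is a unit and $x^\perp$ is isotropic. Require $y$ to be close at $\qq_0$ to a vector of $x^\perp$ on which $Q$ has order $1$. Then $\qq_0$ ramifies in $E$.

Let $S'\supseteq S$ be a finite set outside which $Q(x)$ is a unit and $\ring_Ex\subseteq M_\qq$. Define a finite idele $\beta$ of $E$ by $\beta_\qq x=y$ at those $\qq\notin S$ dividing $Q(x)$, and $\beta_\qq=1$ elsewhere. Let $R$ be the ray class field of $E$ modulo a high power of the primes above $S'$. Let $\mathfrak L$ be a prime of $E$ of degree one, lying over $\fl\notin S'$, with Frobenius $(\beta,R/E)^{-1}$. By class field theory there is $\alpha\in E^\times$ which is close to $\beta$ above $S'$ and generates $\mathfrak L$ away from $S'$. Then $v=\alpha x$ satisfies (1) and (2). By Chebotarev's theorem these $\fl$ form a large set.

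Under the additional hypotheses, the idele $Q(x)N_{E/F}(\beta)$ is close to $Q(v_\p)$ on $S$ and is a unit elsewhere. So $N_{E/F}(\beta)$ has trivial symbol in $H^{\ab}$, and $\beta$ has trivial symbol in $H^{\ab}E$. Since $E\cap H=F$, we have $R\cap HE\subseteq H^{\ab}E$. Hence we may apply Chebotarev's theorem to $RH/E$ and require also that $\mathfrak L$ split completely in $HE$. Then $\fl$ splits completely in $H$.
\end{proof}

\begin{prop}\label{prescribed}
Let $M$ be a lattice on $V$, where $\dim V\geq2$, and let $g\in G(V)$. The set $\mathscr P$ of primes $\fl$ for which $gM$ is isometric to an $\fl$-neighbor of $M$ is large. Moreover:
\begin{enumerate}
\item[(a)] if $E$ is a CM extension with $\chi_E(\theta(g))=-1$, then $\mathscr P$ contains a large set of primes inert in $E$;
\item[(b)] if $\dim V\geq3$ and $\theta(g)=1$, then $\mathscr P$ contains a large set of primes splitting completely in any given finite Galois extension $H/F$.
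\end{enumerate}
\end{prop}

\begin{proof}
Put $H=F$ for the first assertion and $H=E$ for (a). By {\em data of length $k\geq1$} we mean a lattice $M'\cong gM$ on $V$, a set $S$ as in Lemma \ref{vector}, and vectors $v_{\p,i}\in V_\p$ such that
\[
M_\qq=M'_\qq\quad(\qq\notin S),\qquad M_\p=\tau_{v_{\p,1}}\cdots\tau_{v_{\p,k}}M'_\p\quad(\p\in S).
\]
The {\em symbol} of the data is $(t,H^{\ab}/F)$, where $t_\p=\prod_iQ(v_{\p,i})$ on $S$ and $t_\qq=1$ elsewhere.

Such data exist. Take $M'=gM$ and $S$ sufficiently big, and write each $g_\p^{-1}$, for $\p\in S$, as a product of symmetries. The numbers of factors have the same parity, so they can be made equal. In (a) the symbol is nontrivial, by (P1). In (b) we can rescale the $v_{\p,1}$ to make $t=1$.

Given data of length $k$, apply Lemma \ref{vector} to the vectors $v_{\p,k}$, obtaining $v$ and $\fl$, and put $M''=\tau_vM'$. If the approximation is close enough, then $M''_\p=\tau_{v_{\p,k}}M'_\p$ for $\p\in S$. Also $M''_\fl=\tau_vM_\fl$, and $M''$ agrees with $M$ at the remaining primes.

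Suppose $k\geq2$. We get data of length $k-1$ for $M''$ and $S\cup\{\fl\}$ by putting $v_{\fl,k-1}=v/Q(v)$, and taking for the other $v_{\fl,i}$ vectors of $M_\fl$ on which $Q$ is a unit. The new idele differs from $t/Q(v)$ by a factor which is close to $1$ on $S$ and a unit elsewhere. Thus the symbol is unchanged.

We may therefore assume $k=1$. Then $M''$ is an $\fl$-neighbor of $M$, for each $\fl$ in a large set. Since $Q(v)\in F_+^\times$, the Frobenius of $\fl$ in $H^{\ab}$ is the inverse of the symbol. This proves (a), and (b) follows from the last part of Lemma \ref{vector}.
\end{proof}

\begin{lem}\label{self}
Let $M$ be a lattice of rank $\geq2$. There is a finite Galois extension $H_M/F$ such that $M$ is isometric to one of its own $\fl$-neighbors for all but finitely many $\fl$ splitting completely in $H_M$.
\end{lem}

\begin{proof}
Choose a plane in $FM$ and write it as $Ex$ as above. Let $S$ be a finite set such that each $\qq\notin S$ is good for $M$ and $(\ring_Ex)_\qq$ is a unimodular sublattice of $M_\qq$. Let $H_M$ be the Galois closure of the ray class field of $E$ modulo a high power of the primes above $S$. If $\fl\notin S$ splits completely in $H_M$, then $\fl\ring_E=(\alpha)(\bar\alpha)$ with $\alpha$ close to $1$ above $S$. Consider the rotation which is $\alpha/\bar\alpha$ on $Ex$ and the identity on its orthogonal complement. It preserves $M_\qq$ for $\qq\neq\fl$, and it changes $M_\fl$ as in \eqref{nb}.
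\end{proof}

\subsection{The merging process}

The next observation allows us to combine two lattices without increasing the rank.

\begin{lem}\label{union}
If $M'$ is an $\fl$-neighbor of $M$, then every integral sublattice of $M+M'$ is contained in $M$ or in $M'$.
\end{lem}

\begin{proof}
It suffices to work at $\fl$. A vector of $M_\fl+M'_\fl$ has the form $x=\alpha\pi^{-1}e+\beta f+u$ with $\alpha,\beta\in\ring_\fl$ and $u\in U$, and $Q(x)=2\alpha\beta\pi^{-1}+Q(u)$. If this is integral, then $\alpha\in\fl$ or $\beta\in\fl$, so $x\in M_\fl\cup M'_\fl$. A group contained in the union of two groups is contained in one of them.
\end{proof}

\begin{prop}\label{merge}
Let $L$ be an integral lattice. Let $M_1,\ldots,M_h$ be integral lattices on a space $V$ of dimension $\geq3$, none of which represents $L$. Suppose that they lie in one genus, and in at most two proper spinor genera. Then for every positive integer $a$ in a set of natural density $1$ there is a lattice $M$ on $V$ which represents every $M_i$, does not represent $L$, and satisfies $a\fs(M)\subseteq\ring$.
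\end{prop}

\begin{proof}
We describe a step which reduces $h$ by one. It does not use the integrality of the $M_i$. If $h\geq3$, number the lattices so that $M_1$ and $M_2$ are in the same proper spinor genus. We claim that for a large set of primes $\fl$ there are $\fl$-neighbors $M_i'$ of $M_i$, for $i\neq2$, with
\[
M_1'\cong M_2,\qquad M_i'\cong M_i\quad(i\geq3).
\]
For $h=2$ this is the first assertion of Proposition \ref{prescribed}. For $h\geq3$ it follows from part (b), with $H$ the compositum of the fields $H_{M_i}$, and from Lemma \ref{self}.

Put $N_i=M_i+M_i'$ for $i\neq2$. Each $M_j$ is represented by one of these $h-1$ lattices, and none of them represents $L$, by Lemma \ref{union}. They have scale $\fl^{-1}\fs(M_1)$, and they lie in one genus by \eqref{nb} and (P1).

They also lie in at most two proper spinor genera. Indeed, suppose $M_j=\sigma gM_i$ with $\sigma\in O^+(V)$, $g\in G^+(V)$ and $\theta(g)=1$. Then $N_j$ and $\sigma gN_i$ agree away from $\fl$. At $\fl$, each has the form $(M_j)_\fl+\ring_\fl\pi^{-1}e$ for some splitting \eqref{nb} of $(M_j)_\fl$. By (P1), an isometry of $(M_j)_\fl$ carries one to the other, and its spinor norm is a unit. Composing it with a symmetry of $U$ if necessary, and with a map $e\mapsto\epsilon e$, $f\mapsto\epsilon^{-1}f$ for a suitable unit $\epsilon$, we make it a rotation of spinor norm $1$. So $N_i$ and $N_j$ lie in the same proper spinor genus.

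After $h-1$ steps we have a single lattice $M$ which represents all the $M_i$ and not $L$. It satisfies $\fl_1\cdots\fl_{h-1}\fs(M)\subseteq\ring$, where $\fl_1,\ldots,\fl_{h-1}$ are the distinct primes used.

Each $\fl_i$ may be any member of a large set which depends on the previous steps. Fix one outcome of each step for each choice of prime, so that only countably many large sets occur. By the Borel--Cantelli lemma, almost every $a\in\widehat\z$, for Haar measure, is divisible by some prime from each of these sets. For such an $a$ we can choose every $\fl_i$ to divide $a$. Thus, as $M$ runs over the possible outcomes, the open subgroups of $\widehat\z$ defined by $\fl_1\cdots\fl_{h-1}\mid a$ cover a set of measure $1$. Finite unions of them have measure arbitrarily close to $1$. The measure of such a union is the natural density of the positive integers in it, and the proposition follows.
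\end{proof}

\section{The General Case}

In this section $L$ is an arbitrary integral lattice of rank $n\geq1$, and $W=FL$.

\subsection{Adapted extensions}

\begin{defn}\label{adapted}
A CM extension $E/F$ is adapted to $L$ if $\chi_E(\theta(g))=1$ for every $g\in G(W)$ with $gL=L$. We put $\rho(L)=n+2$ if some CM extension is adapted to $L$, and $\rho(L)=n+3$ otherwise.
\end{defn}

The condition involves only local spinor norms, and it is unchanged by scaling. If $n=1$, every $E$ is adapted. If $n=2$, then $E_W$ is adapted. Indeed, a local rotation has spinor norm a norm from $E_W$, and a local symmetry has spinor norm $c$ times a norm, for a fixed $c\in F_+^\times$. If $n\geq2$, an extension ramified at a prime good for $L$ is never adapted, by (P1).

If $n\geq3$ and $E$ is adapted, then $gL\mapsto\chi_E(\theta(g))$, for $g\in G^+(W)$, is a well-defined function on $\gen(L)$. It is constant on proper spinor genera, and it takes both values by (P2). So $\rho(L)=n+3$ when $n\geq3$ and $\gen(L)$ is a single proper spinor genus, as is the case for $I_n$ over $\z$.

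The value $n+2$ also occurs in every rank, since $\mathbb Q(\sqrt{-7})$ is adapted to the $\z$-lattice $L=\langle1,7,\ldots,7^{n-1}\rangle$. Here the prime $2$ splits, and the symmetries of $L_7$ have spinor norm $1$ or $7$, so all local spinor norms are local norms.

\begin{lem}\label{inert}
If $E$ is adapted to $L$, then $L$ is not isometric to any of its $\fl$-neighbors with $\fl$ inert in $E$. If $E$ is not adapted, then $L$ is isometric to one of its $\fl$-neighbors for infinitely many $\fl$ inert in $E$.
\end{lem}

\begin{proof}
Suppose that $\sigma L$ is an $\fl$-neighbor of $L$, with $\sigma\in O(W)$ and $\fl$ inert. By \eqref{nb}, $\sigma L_\fl=\eta L_\fl$ for a rotation $\eta$ of spinor norm $\pi$. Put $g_\fl=\eta^{-1}\sigma$, and $g_\p=\sigma$ for $\p\neq\fl$. Then $gL=L$ and $\chi_E(\theta(g))=-1$, so $E$ is not adapted. The second assertion is Proposition \ref{prescribed}(a).
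\end{proof}

The next proof extends arguments given in \cite{j} for unary and binary $\z$-lattices. For its last step see also \cite[Theorem 3.2]{co}.

\begin{prop}\label{necessary}
Let $M$ be an isolation of $L$. Then $FM\cong W\perp T$, where either $\dim T\geq3$, or $\dim T=2$ and $E_T$ is adapted to $L$.
\end{prop}

\begin{proof}
Since $M$ represents $2L$, we have $FM\cong W\perp T$ for some $T$. Suppose that $\dim T=2$ and $E_T$ is not adapted. By Lemma \ref{inert} there is a prime $\fl$, good for $M$ and inert in $E_T$, at which $L$ has a neighbor $L'\cong L$. We may assume that $M$ contains the proper sublattice $K=L\cap L'$. Write
\[
K_\fl=(\ring_\fl e+\ring_\fl\pi f)\perp U,\qquad M_\fl=N\perp U.
\]
Here $N$ is unimodular of rank $4$, and its determinant is a nonsquare because $\fl$ is inert. So $N/\pi N$ contains no totally isotropic plane. Hence $\alpha e+\beta\pi f\in\pi N$ for some $\alpha,\beta\in\ring_\fl$ not both in $\fl$. Applying $Q$ gives $\alpha\beta\in\fl$. If $\alpha\in\fl$, then $f\in N$ and $L\subseteq M$. If $\beta\in\fl$, then $\pi^{-1}e\in N$ and $L'\subseteq M$. Both are impossible.

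Now suppose $\dim T\le1$. For $c\in F_+^\times$ and a sufficiently big integer $k$, the lattice $M\perp\langle k^2c\rangle$ is again an isolation, because any representation of $L$ by it sends a fixed set of generators into $M$. If $n\geq2$, we can in this way enlarge $T$ to a binary space whose field is not adapted, and this case has been excluded. If $n=1$, we may assume that $M$ is binary. Take a prime $\fl$ good for $M$ at which $FM$ is anisotropic, and assume $\fl L\subseteq M$. As $M_\fl$ contains every vector on which $Q$ is integral, we get $L\subseteq M$, a contradiction.
\end{proof}

\subsection{One sublattice at a time}

\begin{prop}\label{separate}
Let $V=W\perp T$, where either $\dim T\geq3$, or $\dim T=2$ and $E_T$ is adapted to $L$. There are lattices $M_1,\ldots,M_h$ on $V$ of scale $\fs(L)$, lying in one genus and in at most two proper spinor genera, such that no $M_i$ represents $L$ and every proper sublattice of $L$ is represented by some $M_i$.
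\end{prop}

\begin{proof}
Let $J$ be an integral lattice on $T$ with an orthogonal basis $t_1,\ldots,t_m$. Let $b_0$ be a positive integer divisible by $6$ and by all primes that are not good for $L\perp J$, and let $S$ be the set of primes dividing $b_0$. Fix two primes $\fr_1,\fr_2\notin S$ at which $T$ is isotropic. Let $b$ be a power of $b_0$, sufficiently high in terms of these choices, and put
\[
M^\circ=L\perp bJ.
\]
Then $\fs(M^\circ)=\fs(L)$. Let $K\subseteq L$ have prime index $\p$. We shall find a lattice containing $K$ and not representing $L$, in one of at most two proper spinor genera of $\gen(M^\circ)$ that do not depend on $K$. Since a genus has finitely many classes, this suffices.

\smallskip
{\em Step 1. There is $M\in\gen(M^\circ)$, equal to $M^\circ$ away from $\p$, such that $K\subseteq M$ and $M\cap W$ does not represent $L$.}

Note that $K$ does not represent $L$, by comparison of volumes. Suppose first that $\p\in S$, which leaves finitely many possibilities for $K$. Choose a basis $x_1,\ldots,x_n$ of $L_\p$ such that $\pi x_1,x_2,\ldots,x_n$ is a basis of $K_\p$. Let $\widetilde L$ have the basis $x_1+\pi^{-1}bt_1,x_2,\ldots,x_n$, and put $M_\p=\widetilde L+bJ_\p$. Then $M_\p\cap W_\p=K_\p$. For high $b$ the Gram matrix of $\widetilde L$ is so close to that of $L_\p$ that $\widetilde L\cong L_\p$. Since $B(bt_1,\widetilde L)\subseteq\pi^{-1}b^2\ring_\p$, the lattice $\widetilde L$ also splits $\widetilde L+\ring_\p bt_1$. By determinants its complement is isometric to $\ring_\p bt_1$. Thus $M_\p\cong M^\circ_\p$, as required.

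Now let $\p\notin S$. Then $M^\circ_\p=L_\p\perp J_\p$ is unimodular, and $K_\p=\{x\in L_\p: B(x,u)\in\p\}$ for a primitive $u\in L_\p$. Suppose there is a primitive $t\in J_\p$ with $Q(u+t)\in\p$. Let $M$ be the $\p$-neighbor of $M^\circ$ given by an isotropic vector $e\equiv u+t \pmod\p$. As $t$ is primitive, a vector $y+\alpha\pi^{-1}e$ of \eqref{nb2} can lie in $W_\p$ only if $\alpha\in\p$. Hence $M\cap W=K$.

If there is no such $t$, then $J/\p J$ is anisotropic and $Q(u)\in\p$. So $T$ is binary and $\p$ is inert in $E_T$. An isotropic vector of $L_\p$ congruent to $u$ gives a $\p$-neighbor $L'$ of $L$ which contains $K$. By Lemma \ref{inert}, $L'\not\cong L$, and so $L'$ does not represent $L$. We take $M=L'\perp bJ$.

\smallskip
{\em Step 2. Normalizing the spinor genus.}

Let $G^+(T)$ act trivially on $W$. The group $F_+^\times\theta(G^+(T))$ is $\I$ if $\dim T\geq3$, and is $\ker\chi_{E_T}$ if $\dim T=2$. So, after replacing $M$ by $gM$ for some $g\in G^+(T)$, we may assume that $M$ lies in one of at most two fixed proper spinor genera. This does not change $M\cap W$. For $\qq\neq\p$ we now have
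\[
M_\qq=L_\qq\perp bJ'_\qq,\qquad J'_\qq\cong J_\qq.
\]

\smallskip
{\em Step 3. Removing the copies of $L$.}

Choose $\fr\in\{\fr_1,\fr_2\}$ different from $\p$. There is an isotropic $e\in T_\fr$ which is orthogonal to no nonzero vector of $T$. If $\dim T=2$, any isotropic vector will do, as $T$ is anisotropic. If $\dim T\geq3$, each of the countably many hyperplanes $t^\perp$ meets the isotropic cone in a nowhere dense set, and Baire's theorem applies.

Scale $e$ to be primitive in $J'_\fr$, and complete it to a hyperbolic pair $e,f$ in $J'_\fr$. For $j\geq0$, let $M^{(j)}$ be obtained from $M$ by replacing $e,f$ with $\pi^{-2j}e,\pi^{2j}f$ at $\fr$. These lattices lie in the proper spinor genus of $M$, and they contain $K$. We claim that one of them does not represent $L$.

Suppose that each $M^{(j)}$ contains a lattice $L^{(j)}\cong L$. We first show that the space $FL^{(j)}$ does not depend on $j$. Put $c=\Nr(\fr_1\fr_2)^2$, so that $L^{(j)}+cL^{(j+1)}\subseteq M^{(j)}$. If $FL^{(j)}\neq FL^{(j+1)}$, then $M^{(j)}$ contains $n+1$ independent vectors on which $\Tr Q$ is bounded in terms of $L$ and $c$. Their Gram determinant is a nonzero element of $\ring$ of bounded norm. But it is divisible by $b^2$, because $M^{(j)}$ is everywhere locally isometric to $L\perp bJ$ and $L$ has rank $n$. This is impossible for high $b$.

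Let $W'$ be the common space $FL^{(j)}$, and let $\pr$ be the orthogonal projection onto it. The unimodular lattice $L^{(j)}_\fr$ splits $M^{(j)}_\fr$, so $\pr$ preserves $M^{(j)}_\fr$. For $x\in L$ we have $x\in M^{(j)}_\fr$, and therefore
\[
B(\pr(x),\pi^{-2j}e)\in\ring_\fr\qquad\text{for all } j\geq0.
\]
Thus $B(\pr(x),e)=0$. By the choice of $e$, the component of $\pr(x)$ in $T$ is zero. So $\pr$ preserves $W$ and, being self-adjoint, it also preserves $T$. That is,
\[
W'=(W'\cap W)\perp(W'\cap T).
\]

Choose $\qq\in S$ different from $\p$. If $W'\cap T\neq0$, then some primitive vector $t$ of $L^{(0)}_\qq$ lies in $M_\qq\cap T_\qq=bJ'_\qq$. Then $B(t,L^{(0)}_\qq)\subseteq b^2\ring_\qq$, so $b^2$ divides the determinant of $L_\qq$. This too is impossible for high $b$. Hence $W'=W$ and $L^{(0)}\subseteq M\cap W$, contrary to Step 1.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
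Let $L$ be a positive definite integral $\ring$-lattice, and let $V$ be a positive definite quadratic space over $F$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some lattice on $V$ is an isolation of $L$.
\item[(ii)] $V\cong FL\perp T$, where either $\dim T\geq3$, or $\dim T=2$ and $E_T$ is adapted to $L$.
\item[(iii)] For every positive integer $a$ in a set of natural density $1$, some integral lattice on $V^a$ is an isolation of $L^a$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{necessary} shows that (i) implies (ii). Assuming (ii), apply Proposition \ref{merge} to the lattices of Proposition \ref{separate}. The resulting $M$ is an isolation of $L$ and $M^a$ is integral, which gives (iii). Finally, (iii) implies (i) on scaling by $a^{-1}$.
\end{proof}

\begin{cor}\label{rank}
Let $L$ be a positive definite integral $\ring$-lattice. Then $\Iso(L^a)\geq\rho(L)$ for every positive integer $a$, and equality holds for all $a$ in a set of natural density $1$.
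\end{cor}

For instance, for almost all $a$ we have $\Iso(L^a)=4$ if $L$ is binary, and $\Iso(I_n^a)=n+3$ over $\z$ if $n\geq3$. If the rank is not restricted, the exceptional set is finite. The proof uses small nonzero inner products to destroy an orthogonal splitting, a device applied to binary lattices in \cite[Section 4]{klo}.

\begin{thm}\label{cofinite}
Let $L$ be a positive definite integral $\ring$-lattice. Among the integral lattices $L^a$ with $a\in F_+^\times$, only finitely many are recoverable, up to isometry.
\end{thm}

\begin{proof}
Take $M_1,\ldots,M_h$ from Proposition \ref{separate} and put $N=M_1\perp\cdots\perp M_h$. Consider the integral quadratic forms $R$ on $N$, of any signature, which vanish on each $M_i$. A representation $\varphi:L\to N$ has two nonzero components $\varphi_i,\varphi_j$, and some $x\in L$ lies in neither kernel. So $R(\varphi(x))\neq0$ when $R$ is twice the product of suitable linear forms on $M_i$ and $M_j$. There are finitely many $\varphi$, and for each of them $R\circ\varphi=0$ is a proper linear condition on $R$. We can therefore fix $R$ with $R\circ\varphi\neq0$ for all of them.

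Let $a$ run through the totally positive elements of $\fs(L)^{-1}$ modulo squares of units. By the unit theorem we can choose representatives whose conjugates have bounded ratios. Then only finitely many representatives have a conjugate below any given bound. Let $N(a)$ be the module $N$ with the integral form $aQ+R$. Discarding finitely many $a$, we have $aQ+R\geq aQ/2$ at every real place. So $N(a)$ is positive definite. It contains every $M_i^a$, and hence represents all proper sublattices of $L^a$.

A representation of $L^a$ by $N(a)$ is a linear map $\varphi:L\to N$ with
\[
a(Q-Q\circ\varphi)=R\circ\varphi.
\]
It satisfies $Q\circ\varphi\le2Q$, so it belongs to a finite set independent of $a$. By the choice of $R$ we cannot have $Q\circ\varphi=Q$. Thus $\varphi$ determines $a$, and $N(a)$ is an isolation of $L^a$ with finitely many exceptions.
\end{proof}

The number of exceptions has no absolute bound. Given $A$, let $U$ be a unimodular $\z$-lattice of minimum greater than $A^2$, which exists by the Conway--Thompson theorem \cite[Chapter II, \S9]{mh}. If $a\le A$, the dual of $U^a$ has minimum greater than $a$. So in an integral lattice containing $U^a$, every vector $x$ with $Q(x)=a$ is orthogonal to $U^a$. Hence $(\langle1\rangle\perp U)^a$ is recoverable for $a=1,\ldots,A$.

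\section{The Indecomposable Case}

We now bound $\Iso(L)$ for indecomposable $L$. In this section constants depend only on $F$ and $n$. For $x=(x_1,\ldots,x_d)\in F^d$ put $Q_0(x)=\sum x_i^2$ and $|x|^2=\Tr Q_0(x)$.

\subsection{Reduction}

For a proper submodule $\Gamma$ of a lattice $L$, let $m(\Gamma)$ be the least value of $\Tr Q$ on $L\setminus\Gamma$. Let $\Min(\Gamma)$ be the finite set of vectors of $L\setminus\Gamma$ attaining it.

\begin{lem}\label{reduction}
There are rational constants $c,C>0$ and finitely many $\ring$-modules $X\subseteq F^n$ such that every integral lattice of rank $n$ is isometric to some $(X,Q)$ with the following properties:
\begin{enumerate}
\item $Q-cQ_0$ is positive definite;
\item if $\Gamma$ is a submodule of $X$, $x\in X\setminus\Gamma$ and $|x|>C$, then $\Tr Q(x)\geq m(\Gamma)+c|x|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Humbert reduction \cite{hum}, in the form stated in \cite[Section 5.1]{co}. It provides vectors $v_1,\ldots,v_n$ spanning a sublattice of bounded index, whose Gram matrix $G=(g_{ij})$ satisfies
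\[
g_{ii}^\sigma\ll g_{jj}^\tau,\quad |g_{ij}^\sigma|\ll g_{ii}^\sigma\quad(i\le j),\qquad g_{11}^\sigma\cdots g_{nn}^\sigma\ll\det G^\sigma
\]
for all real embeddings $\sigma,\tau$. In the coordinates given by the $v_i$, there are finitely many possible modules $X$. Since $g_{ii}$ is a totally positive integer with comparable conjugates, $g_{ii}^\sigma\gg1$. Let $D$ be the diagonal part of $G$. At each real place, $D^{-1/2}GD^{-1/2}$ is positive definite with trace $n$ and determinant $\gg1$. This gives (1).

The matrix $D^{-1}G$ has bounded entries and determinant $\gg1$, so its inverse is bounded. Hence, given $x\in X$, there are $i$ and $\sigma$ such that $\xi=B(x,v_i)/g_{ii}$ satisfies $|\xi^\sigma|\gg|x|$. Choose $\beta\in\ring$ such that $\xi-\beta$ has bounded conjugates, and put $y=x-\beta v_i$. At every real place,
\[
Q(x)-Q(y)=g_{ii}\bigl(\xi^2-(\xi-\beta)^2\bigr),\qquad Q(x)-Q(v_i)\geq g_{ii}(\xi^2-1).
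\]
Both traces are $\gg|x|^2$ once $|x|$ exceeds a constant. If $x\notin\Gamma$, then one of $y$ and $v_i$ lies outside $\Gamma$, and (2) follows.
\end{proof}

\subsection{Perturbations}

Fix one of the modules $X$ and a rational number $\epsilon>0$. Nothing in this subsection depends on the form $Q$.

\begin{defn}\label{pert}
A perturbation of $X$ is a quadruple $(Y,\psi,R,Z)$ consisting of a finitely generated torsion-free $\ring$-module $Y$, a linear map $\psi:Y\to X$, an integral quadratic form $R$ on $Y$ of any signature, and a proper submodule $Z$ of $X$, such that
\begin{enumerate}
\item $R+\epsilon\, Q_0\circ\psi$ is positive definite;
\item if $|\psi(y)|\le C$, then either $\Tr R(y)>0$, or $y$ lies in the radical of $R$ and $\psi(y)\in Z$.
\end{enumerate}
It covers a submodule $K\subseteq X$ if there is a linear map $\iota:K\to Y$ such that $\psi\circ\iota$ is the inclusion and $-R\circ\iota$ is positive semidefinite.
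\end{defn}

\begin{lem}\label{cover}
There are finitely many perturbations of $X$ such that every submodule of prime index is covered by one of them.
\end{lem}

\begin{proof}
A submodule $K$ of prime index is covered by $(K,\text{inclusion},0,K)$. We attach a further perturbation to each proper primitive submodule $Z$ of $X$. Choose linear forms $w_1,\ldots,w_d:X\to\ring$ with common kernel $Z$, and a positive integer $h$. Put $Y=X\oplus\ring^d$, $\psi(x,s)=x$, and
\[
R(x,s)=\sum_{k=1}^d\bigl((w_k(x)-hs_k)^2-s_k^2\bigr).
\]
For sufficiently big $h$, condition (1) follows from the identity
\[
(w-hs)^2-s^2=(h^2-1)\Bigl(s-\frac{hw}{h^2-1}\Bigr)^2-\frac{w^2}{h^2-1}.
\]
To check (2), let $|x|\le C$. If $s\neq0$, then $|s|\geq1$, and
\[
\Tr R(x,s)\geq(h^2-1)|s|^2-2h\,|w(x)|\,|s|>0
\]
for big $h$, where $w=(w_1,\ldots,w_d)$. If $s=0$, the trace is positive unless $x\in Z$, and in that case $(x,0)$ is in the radical. We fix such an $h$ for each $Z$.

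We now have countably many perturbations; enumerate them. If the lemma is false, then for each $i$ there is a submodule $K_i$ of prime index $\p_i$ which is not covered by the first $i$ of them. No submodule occurs infinitely often among the $K_i$, so $\Nr(\p_i)\to\infty$. After passing to a subsequence, each $x\in X$ lies either in almost all $K_i$ or in only finitely many. The vectors of the first kind form a submodule $Z$. It is finitely generated, so it lies in almost all $K_i$ and is proper. It is primitive because $\Nr(\p_i)\to\infty$.

Regard the $K_i/Z$ as $\z$-lattices in the real space $(X/Z)\otimes_\z\mathbb R$. Their minima tend to infinity, so the covering radii of their duals tend to zero by transference \cite[Chapter XI]{ca}. The trace identifies the dual of $K_i/Z$ with $\operatorname{Hom}_\ring(K_i/Z,\mathfrak d^{-1})$, where $\mathfrak d$ is the different. Multiplication by the discriminant of $F$ takes this into $\operatorname{Hom}_\ring(K_i/Z,\ring)$. Therefore there are linear forms $s_{i,k}:K_i/Z\to\ring$ which converge to $w_k/h$ at all real places.

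Put $\iota_i(x)=(x,s_{i,1}(x),\ldots,s_{i,d}(x))$ for $x\in K_i$. As forms on $FX/FZ$, the $-R\circ\iota_i$ converge to the positive definite form $h^{-2}\sum w_k^2$. So the perturbation attached to $Z$ covers almost all $K_i$, which is a contradiction.
\end{proof}

\subsection{A uniform bound}

As in \cite{kko, co}, we shall absorb the difference of two congruent forms into an auxiliary lattice. The point is that the whole construction now has bounded rank.

\begin{thm}\label{uniform}
There is a constant $C(F,n)$ such that every positive definite indecomposable integral $\ring$-lattice $L$ of rank $n$ satisfies $\Iso(L)\le C(F,n)$.
\end{thm}

\begin{proof}
We construct an isolation whose scale is contained in $\fs=\fs(L)$. This requirement is invariant under scaling, so we may assume that $\fs$ is one of finitely many integral ideals representing the narrow ideal classes. Fix a positive integer $q$ lying in $4\fs$ for each of these ideals.

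Write $L=(X,Q)$ as in Lemma \ref{reduction}, and put $\epsilon=c/(2q)$. Let $(Y_j,\psi_j,R_j,Z_j)$, for $1\le j\le r$, be the perturbations given by Lemma \ref{cover}. Give $Y_j$ the form $Q\circ\psi_j+qR_j$. It is positive definite by Lemma \ref{reduction}(1) and Definition \ref{pert}(1).

Let $U$ be the orthogonal sum of representatives of the finitely many classes of $\ring$-maximal lattices on the space of the sum of $n+3$ squares. By the Hasse--Minkowski theorem that space represents every positive definite space of dimension $\le n$. So $U$ represents every positive semidefinite integral lattice of rank $\le n$. Also $2\fs(U)\subseteq\ring$. Put
\[
M=U^q\perp Y_1\perp\cdots\perp Y_r.
\]
Then $\fs(M)\subseteq\fs$, and the rank of $M$ is bounded by a constant. If $K$ has prime index in $L$, choose $j$ and $\iota:K\to Y_j$ as in Definition \ref{pert}, and a representation $u:(K,-R_j\circ\iota)\to U$. Then $x\mapsto u(x)+\iota(x)$ represents $K$ by $M$.

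Suppose that $M$ represents $L$. Let $\lambda_j:L\to Y_j$ be the components of a representation, and put $\varphi_j=\psi_j\lambda_j\in\operatorname{End}(L)$. Then
\begin{equation}\label{cong}
B(x,y)\equiv\sum_{j=1}^r B(\varphi_jx,\varphi_jy)\pmod{2\fs}\qquad(x,y\in L).
\end{equation}
A {\em word} is a nonempty product of the $\varphi_j$. Say that $x$ is {\em rigid} for a word $\varphi$ if $B(\varphi x,\varphi y)=B(x,y)$ for all $y\in L$. We claim:
\begin{quote}
$(\dagger)$ \ Let $\varphi$ be a word with leftmost factor $\varphi_j$, let $\Gamma$ be a submodule of $L$, and suppose $\varphi x\notin\Gamma$. Then $\Tr Q(x)\geq m(\Gamma)$. If equality holds, then $x$ is rigid for $\varphi$ and $\varphi x\in Z_j$.
\end{quote}

First let $\varphi=\varphi_j$. We have
\[
\Tr Q(x)\geq\Tr Q(\varphi_jx)+q\Tr R_j(\lambda_jx),
\]
with equality only if all other components of the image of $x$ vanish. If $|\varphi_jx|>C$, the right side is at least $m(\Gamma)+(c-q\epsilon)|\varphi_jx|^2>m(\Gamma)$. If $|\varphi_jx|\le C$, it is at least $m(\Gamma)$, and equality forces $\lambda_jx$ into the radical of $R_j$ and $\varphi_jx$ into $Z_j$. This proves $(\dagger)$ for $\varphi_j$. In particular $m(\varphi_j^{-1}\Gamma)\geq m(\Gamma)$ whenever $\varphi_j^{-1}\Gamma\neq L$.

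For $\varphi=\varphi_j\varphi'$, induction now gives $\Tr Q(x)\geq m(\varphi_j^{-1}\Gamma)\geq m(\Gamma)$. If equality holds, then $x$ is rigid for $\varphi'$, so $Q(\varphi'x)=Q(x)$ and the first case applies to $\varphi'x$. The claim follows.

Let $\Gamma_0=\{x\in L:B(x,L)\subseteq2\fs\}$, a proper submodule. If $x\in\Min(\Gamma_0)$, then $\varphi_jx\notin\Gamma_0$ for some $j$, by \eqref{cong}. By $(\dagger)$, $x$ is rigid for $\varphi_j$, and so $\varphi_jx\in\Min(\Gamma_0)$. Iterating in this finite set, we find a word $\varphi$ and a nonzero vector which is fixed by $\varphi$ and rigid for it. Put
\[
A_k=\{x\in L:\ \varphi^kx=x\ \text{ and }\ B(x,\varphi^ky-y)=0\text{ for all }y\in L\}.
\]
This is the submodule of vectors fixed by $\varphi^k$ and rigid for $\varphi^k$, and $0\neq A_k\subseteq A_{kl}$. After replacing $\varphi$ by a power, we may assume that all the $A_k$ are equal to one submodule $A$.

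Let $\Gamma=A\perp(L\cap A^\perp)$. Since $\varphi y-y\in\Gamma$ for all $y\in L$, the map $\varphi$ preserves $L\setminus\Gamma$. If $\Gamma\neq L$, then by $(\dagger)$ every vector of $\Min(\Gamma)$ is rigid for $\varphi$ and is sent into $\Min(\Gamma)$. Some vector of this finite set then lies in some $A_k=A\subseteq\Gamma$, which is absurd. So $\Gamma=L$. As $L$ is indecomposable, $A=L$ and $\varphi$ is the identity.

Finally, let $\varphi_j$ be the leftmost factor of $\varphi$, and take $x\in\Min(Z_j)$. Then $(\dagger)$ with $\Gamma=Z_j$ gives $x=\varphi x\in Z_j$, a contradiction. Thus $M$ is an isolation of $L$.
\end{proof}

\end{document}
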